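\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Huh--Oh bound on stick numbers of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{knot, stick number, arc index, upper bound}

\begin{abstract}
Huh and Oh proved that the stick number and the crossing number of a nontrivial knot satisfy $s(K)\leq\frac32(c(K)+1)$, and that $s(K)\leq\frac32c(K)$ for non-alternating prime knots. We give a short proof of both bounds, in which one formula lifts a plane diagram to the required polygon. The inequalities of Bae and Park, which the original proof quotes, receive a short proof as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a {\em knot} we mean a tame simple closed curve in $\mathbb{R}^3$, considered up to ambient isotopy. Every knot $K$ can be realized as a polygon, whose sides are called {\em sticks}. The {\em stick number} $s(K)$ is the least number of sticks in such a polygon, and the {\em crossing number} $c(K)$ is the least number of crossings in a diagram of $K$.

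Negami \cite{N} showed that $s(K)\leq 2c(K)$ for nontrivial knots. Huh and Oh \cite{HO} lowered the coefficient to $\frac32$, and their estimate is recorded in \cite{CRSS} as the best general one. The purpose of this paper is to prove it more simply.

\begin{theorem}[Huh and Oh]\label{thm:main}
Every nontrivial knot $K$ satisfies $s(K)\leq\frac32(c(K)+1)$. If $K$ is prime and non-alternating, then $s(K)\leq\frac32c(K)$.
\end{theorem}

The original proof passes through the arc index $a(K)$ and has two halves. The bound on $a(K)$ is quoted from Bae and Park \cite{BP}, who used knot-spoke diagrams. No, Oh and Yoo \cite{NOY} later reproved it, without the non-alternating case. The other half builds a polygon with $2a(K)$ sticks, sorts the horizontal sticks into three types, adjusts their heights inductively and removes sticks by moves in space. The top of the polygon and the case of even $a(K)$ need further arguments. Lee, No and Oh \cite{LNO} have a shorter construction, which for knots yields only $\frac32c(K)+3$.

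We keep the two halves and shorten both. Every change to the knot is made in a diagram, by rerouting an overpass or an underpass, and the polygon is then written down by a formula.

Several ideas are borrowed. The chord diagrams, the cyclic shift, the prolongation of two sticks and the resulting count come from \cite{HO}. Bending a chord that is higher than its neighbors comes from \cite{LNO}. Stacking the strands one crossing at a time, and saving an arc at a non-alternating edge, go back to \cite{BP}; see \cite{JP} for an account and a sharper result. Our ordering of the crossings is an $st$-numbering \cite{LEC}, and Lemma~\ref{lem:order} is a relative version of the argument for it in \cite{NOY}. What we add is the height formula and the planar treatment of the top chord, the use of rerouting in place of knot-spoke diagrams or leveled drawings, and a direct choice of the ordering in the non-alternating case.

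Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the Bae--Park inequalities, and so replaces the whole argument of \cite{HO}. Section~\ref{sec:BP} proves those inequalities, so that no step rests on a citation.

\section{Proof of main theorem}\label{sec:main}

An {\em overpass} of a diagram is a subarc that does not cross itself and is the upper strand at each of its crossings, if it has any. Such an arc can be lifted above the rest of the knot and moved freely there. This gives the familiar move:
\begin{itemize}
\item[$(*)$] An overpass may be replaced by any simple arc with the same ends that passes over everything it meets. The same holds for {\em underpasses}, with under in place of over.
\end{itemize}

Let $B$ be a round disk. A {\em stack} is a family of chords of $B$ with distinct {\em levels} $1,\dots,n$, where at each crossing the chord of higher level is the upper strand. An {\em arc presentation} of $K$ is a stack that forms a closed polygon with $n$ distinct vertices on $\partial B$ and is a diagram of $K$. The least possible $n$ is the {\em arc index} $a(K)$ \cite{CR,HO}. One may picture the chord of level $i$ at height $i$, joined to its neighbors by vertical segments. So small motions of the vertices along $\partial B$ preserve the knot, and we may assume that no two chords are parallel and no three are concurrent.

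Theorem~\ref{thm:main} follows at once from the next two theorems.

\begin{theorem}[Bae and Park]\label{thm:BP}
Every nontrivial knot $K$ satisfies $a(K)\leq c(K)+2$. If $K$ is prime and non-alternating, then $a(K)\leq c(K)+1$.
\end{theorem}

\begin{theorem}[Huh and Oh]\label{thm:arc}
Every nontrivial knot $K$ satisfies $s(K)\leq\frac32(a(K)-1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Take an arc presentation of $K$ with $n=a(K)$ chords; clearly $n>3$. Call a chord a {\em peak} if it is higher than both of its neighbors along the knot. By $(*)$, the top chord can be moved outside $B$ and brought back as the bottom chord, so the levels may be shifted cyclically. Choose three consecutive chords, and shift until the level of the middle one lies between the other two. Then the middle chord and its lower neighbor are not peaks. The other $n-2$ chords form a path in which no two peaks are adjacent, so the number $\beta$ of peaks is at most $(n-1)/2$.

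Next we remove the top chord $pq$, which is one of the peaks. Prolong its two neighbors beyond $p$ and $q$ to rays outside $B$. If the rays meet, stop them at their common point. If not, stop both at the same large length and join their ends by a segment, which misses $B$ because the rays are not parallel. In either case we have a simple arc from $p$ to $q$ outside $B$, and by $(*)$ it may replace $pq$. The diagram now consists of a polygonal path $A$, whose $n-1$ sides keep their levels and carry all the crossings, and a closing segment, possibly of length zero. We regard the two ends of $A$ as distinct vertices.

Divide each of the $\beta-1$ remaining peaks into two segments by a new vertex that is not a crossing. For a large number $M$, lift each vertex $x$ of $A$ to the height
\[
M^{h(x)},\qquad h(x)=\text{the least level of a side of $A$ having $x$ as a vertex},
\]
and lift the segments linearly. A segment of level $i$ has $h\leq i$ at both ends. It also has $h=i$ at some end: at the new vertex if it is part of a peak, and otherwise at an end of $A$ or at a vertex shared with a higher side. Crossings are interior points of segments and are finite in number. So there is an $\varepsilon>0$, independent of $M$, such that at every crossing a strand of level $i$ is lifted to a height between $\varepsilon M^i$ and $M^i$. For $M>1/\varepsilon$ the strand of higher level is therefore always above the other.

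Join the two ends of the lifted path by one more stick, which lies over the closing segment and is vertical if the rays met. The resulting polygon realizes our diagram of $K$. Hence
\[
s(K)\leq (n-1)+(\beta-1)+1\leq\tfrac32(n-1). \qedhere
\]
\end{proof}

For example, a pentagram with successive levels $5,2,4,1,3$ presents a trefoil. The proof turns it into a hexagon with vertices at heights $M^2,M^2,M^4,M,M,M^3$.

\section{Proof of the Bae--Park inequalities}\label{sec:BP}

Let $D$ be a diagram of a nontrivial knot $K$ on the sphere with $c=c(K)$ crossings, viewed as a $4$-valent graph with vertex set $V$. Since $D$ has no nugatory crossing, it has no loop and no cut vertex. Call $X\subset V$ {\em good} if $X$ and $V\setminus X$ are both nonempty and connected, that is, span connected subgraphs.

\begin{lemma}\label{lem:order}
If $X\subsetneq Y$ are good, then $X\cup\{v\}$ is good for some $v\in Y\setminus X$.
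\end{lemma}

\begin{proof}
As $Y$ is connected, some $v\in Y\setminus X$ is adjacent to $X$. Choose it so that the component $C$ of $V\setminus(X\cup\{v\})$ containing $V\setminus Y$ is as large as possible. Suppose there is another component. Since $v$ is not a cut vertex, that component contains a vertex $v'$ adjacent to $X$, and $v'\in Y\setminus X$. But $C\cup\{v\}$ avoids $v'$, and it is connected because $V\setminus X$ is. So $v'$ would have been a better choice.
\end{proof}

Single crossings and their complements are good. Hence the crossings can be ordered as $v_1,\dots,v_c$ so that $\{v_1,\dots,v_i\}$ is good for $1\leq i<c$, and any given nested good sets can be made to occur among these initial sets.

For $1<i<c$, {\em one of the two strands through $v_i$ runs from an earlier crossing to a later one}. Indeed, by connectedness $v_i$ has both an earlier and a later neighbor. If the claim failed, one strand would close up through earlier crossings and the other through later ones. This would give two closed curves on the sphere that cross exactly once.

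\begin{proof}[Proof of Theorem~\ref{thm:BP}]
Let $B$ be a small disk around $v_1$, in which the diagram is a stack of two chords. We bring $v_2,\dots,v_c$ into $B$ in turn, keeping a stack inside $B$. Just before the turn of $v_i$, the diagram outside $B$ will consist of $v_i,\dots,v_c$ and their edges, where the edges that led to earlier crossings now end on $\partial B$.

Choose a strand through $v_i$ that runs from $\partial B$ to a later crossing; for $i=c$ choose either strand. Slide the crossing along this strand into $B$, so that the other strand forms a short new chord. Put this chord at the top of the stack if it is the upper strand, and at the bottom otherwise. Either of the two edges leaving its ends may now run back to $\partial B$ without a crossing. The chord together with any such edges is an overpass or an underpass, and by $(*)$ we replace it with a single top or bottom chord.

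This step adds one chord, and for $i<c$ it leaves the outside in the required form. For $i=c$ it leaves just one arc outside $B$, without crossings, and $(*)$ turns that arc into a last top chord. We obtain an arc presentation with $2+(c-1)+1=c+2$ chords.

Now let $K$ be prime and non-alternating. Then at least four edges leave every nonempty proper subset of $V$. For their number is even and positive, and if it were two, some circle would meet $D$ in two points and have crossings on both sides. By primeness one side would be an unknotted arc, and erasing its crossings would contradict the minimality of $D$.

Since $D$ is not alternating, some edge $uv$ belongs to the upper strand at both $u$ and $v$. The faces $F$ and $F'$ on its two sides are bounded by cycles, as $D$ has no loop or cut vertex. Neither is a bigon, or a second Reidemeister move would reduce $D$. So deleting $u$ and $v$ from these cycles leaves nonempty paths $P$ and $P'$, and the lower strands at $u$ and at $v$ both run from $P$ to $P'$.

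The paths $P$ and $P'$ are disjoint. Indeed, $F$ and $F'$ have opposite checkerboard colors, so at a common vertex of $P$ and $P'$ they would share an edge, and deleting that edge and $uv$ would disconnect $D$. Moreover $V\setminus\{u,v\}$ is connected, since at most six edges leave $\{u,v\}$ and each component receives at least four of them. Enlarging $P$ and $P'$ by one adjacent vertex at a time, we can therefore partition $V\setminus\{u,v\}$ into connected sets $S\supset P$ and $T\supset P'$.

Both $S$ and $S\cup\{u,v\}$ are good, so we may order the crossings with $S$ first, then $u$ and $v$, then $T$. Run the construction above, but slide $u$ and $v$ into $B$ together, along their lower strands, which run from $\partial B$ to $T$. The two short chords, the edge $uv$ between them, and any edges running from their other ends back to $\partial B$ form one overpass. By $(*)$ it becomes one top chord. Thus $u$ and $v$ together add only one chord, and $a(K)\leq c+1$.
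\end{proof}

\end{document}
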